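\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cL}{\mathcal{L}}

\title{Misspecified Mixed Model Analysis of Case-Control\\ and Other Trait-Dependent Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear mixed models are routinely fitted to genetic samples that were selected on the trait, such as case-control studies. Selection makes the genotypes depend on the random effects, which the usual justification of the method excludes. We determine what the method estimates in such samples. The genotypes may be discrete and in linkage disequilibrium, the effects may be sparse, and the sample size is proportional to the number of markers. We prove that the mixed model acts as a linear regression on a noisy copy of the true genetic value, whose reliability is computable from the relationship matrix and is asymptotically unaffected by selection. This gives an explicit formula for the restricted maximum likelihood (REML) estimate of heritability. When cases are oversampled and make up at most half of the study, REML is inconsistent and biased downward, and the bias grows with the sample size. A closed-form correction removes it. For a normal trait, the population heritability can be estimated even if participation depends on the trait in a completely unknown way. Finally, we find exactly when the mixed model association test is less powerful than the trend test, and give a test that dominates both.
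\end{abstract}

\section{Introduction}

Much of the evidence on missing heritability comes from one calculation. A linear mixed model (LMM) with a random effect for every single-nucleotide polymorphism (SNP) is fitted by restricted maximum likelihood (REML), and the ratio of the fitted variance components is reported (Yang {\it et al.} 2010). Jiang {\it et al.} (2016) proved that this calculation is consistent even if many of the effects are zero. They assumed independent SNPs, a linear trait, and a genotype matrix independent of the effects. Bonnet {\it et al.} (2015) and Dicker and Erdogdu (2016) obtained related results, also for randomly sampled individuals.

Diseases are rarely studied by random sampling. A disease of prevalence 1\% is typically studied in a sample of which half are cases. The standard practice is to apply REML to the 0/1 status and rescale the answer (Lee {\it et al.} 2011). In such a sample, risk alleles at unlinked SNPs are correlated, in a pattern determined by the unknown effects. Golan {\it et al.} (2014) found by simulation that REML then underestimates the heritability, increasingly so for rarer diseases and larger samples. They proposed a moment estimator, whose consistency for independent SNPs was studied by Bonnet (2018). Yang {\it et al.} (2014) found, also by simulation, that LMM association tests can lose power in the same setting. These findings led to approximate likelihood methods (Hayeck {\it et al.} 2015, Weissbrod {\it et al.} 2015, 2019). Volunteer biobanks raise a similar problem, with a selection rule that is not known (Schoeler {\it et al.} 2023).

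To our knowledge, no formula has been available for either the bias or the loss of power, even for independent SNPs. The closest result is that of Border {\it et al.} (2022), who found the large-sample limit of REML in a Gaussian model of assortative mating. In this paper we derive both formulas from a single theorem on mixed models under trait-dependent sampling, and use them to repair the two procedures.

The proof has two ingredients. One is a deterministic approximation to the resolvent of a sample second-moment matrix, of a kind familiar in random matrix theory (Bai and Zhou 2008, Rubio and Mestre 2011, Louart and Couillet 2018). The other is the fact that regressions on random projections are nearly linear (Diaconis and Freedman 1984, Hall and Li 1993, Leeb 2013). We prove a quantitative version that allows sparse projections. It shows that selection acts on the first two moments of discrete, dependent genotypes as it would on Gaussian ones.

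\subsection{Trait-dependent sampling and REML estimation}

Let $z\in\mathbb{R}^p$ be the genotype vector of a random member of the population, with $\E z=0$ and $\E zz'=\Sigma$. The matrix $\Sigma$ describes the linkage disequilibrium (LD) and is unknown. The sample size is $n\to\infty$. Throughout, $L$ and $L_k$ are fixed constants, and
$$\tr\Sigma=p,\qquad \|\Sigma\|\le L,\qquad \tau=n/p\in[1/L,L].$$
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_k$ for the $L^k$ norm of a random variable. A function is called {\it tempered} if it is smooth and it and each of its derivatives have at most polynomial growth. We make three assumptions.

\begin{itemize}
\item[(A1)] {\it Genotypes.} $\|z'Sz-\tr(\Sigma S)\|_k\le L_k\|S\|_F$ for every matrix $S$ and every $k\geq2$.

\item[(A2)] {\it Effects.} $U$ is a $p\times r$ matrix, with $r$ fixed, independent of the population genotypes. Its rows $u_j$ are independent, with mean $0$ and covariance $p^{-1}I_r$, and $\E\|u_j\|^k\le L_kp^{-1}m^{1-k/2}$ for $k\ge2$. Here $m\le p$ and $m\to\infty$. The vector of standardized genetic values is $g=U'z$.

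\item[(A3)] {\it Sampling.} There is a fixed number of strata, of sizes $n_s=\pi_sn+O(1)$ with $\pi_s>0$. Given $U$, the individuals are independent. In stratum $s$, the genotype $z$ and the vector $Y\in\mathbb{R}^d$ of other variables have a joint law proportional to
$${\rm P}(dz)\,\nu_s(U'z,dY),$$
where $\nu_s$ is a fixed kernel. The integrals of $1$, $Y$ and $YY'$ against $\nu_s(g,\cdot)$ are tempered functions of $g$, and that of $\|Y\|^4$ has polynomial growth. The total mass $w_s(g)=\nu_s(g,\mathbb{R}^d)$ is not identically zero.
\end{itemize}

Assumption (A1) holds for Gaussian genotypes. It also holds for bounded genotypes with finite-range dependence, or generated by a uniformly ergodic hidden Markov chain, by the convex concentration inequality of Samson (2000) and the Hanson--Wright inequality of Adamczak (2015). Assumption (A2) holds with $r=1$ if each SNP is causal with probability $m/p$ and the causal effects are $N(0,1/m)$. The ratio $m/p$ may tend to zero. In (A3), $\nu_s$ is the population law of $Y$ given $g$, multiplied by the probability of being sampled. Taking $r>1$ lets sampling depend on several heritable traits.

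\begin{example}[Case-control sampling]\label{ex:cc}
Let $r=1$ and $0<h^2<1$. The liability is $\ell=hg+(1-h^2)^{1/2}e$, with $e\sim N(0,1)$ independent of $g$. The disease status is $y=1_{(\ell>t)}$, where $K=1-\Phi(t)$ is the prevalence. The two strata are the cases and the controls, in proportions $\pi$ and $1-\pi$. The only covariate is the intercept.
\end{example}

\begin{example}[Unknown participation]\label{ex:part}
Let $r=1$, $0<h^2<1$ and $y=x'\beta+\sigma_0\{hg+(1-h^2)^{1/2}e\}$. Here $e\sim N(0,1)$, the covariate vector $x$ has finite fourth moments, and $x,e,g$ are independent in the population. An individual participates with probability $s(x,y)$, where $s$ is an arbitrary unknown measurable function and the overall participation rate is positive.
\end{example}

Let $Z$, $X$ and $y$ contain the sampled genotypes, covariates and trait values. The matrix $X$ is $n\times q$, with $q$ fixed, and includes the intercept. The investigator ignores the sampling and fits
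$$y=X\beta+p^{-1/2}Z\alpha+\epsilon,\qquad \alpha\sim N(0,\sigma_\alpha^2I_p),\quad\epsilon\sim N(0,\sigma_\epsilon^2I_n).$$
Put $\gamma=\sigma_\alpha^2/\sigma_\epsilon^2$, $R=ZZ'/p$ and $V_\gamma=I_n+\gamma R$. Let the columns of $Q$ be an orthonormal basis of the orthogonal complement of those of $X$, and put $P_\gamma=Q(Q'V_\gamma Q)^{-1}Q'$. Twice the profile restricted log-likelihood is, up to a constant,
$$\cL(\gamma)=-\log\det(Q'V_\gamma Q)-(n-q)\log(y'P_\gamma y).$$
Let $\hat\gamma$ be any global maximizer of $\cL$ on $[0,\Gamma]$, where $\Gamma>0$ is arbitrary but fixed. The REML estimate of heritability is $\hat H=\hat\gamma/(1+\hat\gamma)$, and its upper bound is $H_{\max}=\Gamma/(1+\Gamma)$.

Two statistics of the relationship matrix will be used:
\begin{equation}\label{eq:eta}
a(\gamma)=\frac{\tr V_\gamma^{-1}}{n},\qquad
\eta(\gamma)=1-\frac{\tr(RV_\gamma^{-1})}{\tr V_\gamma^{-1}}=1-\frac{1-a(\gamma)}{\gamma a(\gamma)}.
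\end{equation}
We write $\hat\eta=\eta(\hat\gamma)$.

\subsection{A numerical illustration}

In Example \ref{ex:cc}, with $\varphi$ the standard normal density, define
\begin{equation}\label{eq:AB}
J=\frac{\varphi(t)}{K(1-K)},\qquad \mu=J(\pi-K),\qquad A=\pi(1-\pi)J^2,\qquad B=\mu(t-\mu).
\end{equation}
The usual estimate of $h^2$ is $\hat H/A$ (Lee {\it et al.} 2011). Table \ref{tab:1} gives its limit for independent SNPs, computed from Corollary \ref{cor:det} below. For a disease with prevalence 1\% and heritability $0.50$, a study with $n=2p$ reports $0.29$, and a larger study does worse.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
$K$&$A$&$B$&$\tau=0.4$&$\tau=2$&$\tau\to\infty$\\\hline
0.1&0.95&0.39&0.47&0.42&0.37\\
0.01&1.81&1.33&0.38&0.29&0.23\\
0.001&2.84&2.37&0.29&0.21&0.16\\\hline
\end{tabular}
\caption{Limit of $\hat H/A$ when $h^2=0.5$, $\pi=1/2$, $\Sigma=I_p$ and $\Gamma=10$.}\label{tab:1}
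\end{table}

\subsection{Outline of theoretical results}

Let ${\rm P}^*$ be the law of $(g,Y)$ obtained by replacing the population law of $g$ with $N(0,I_r)$. That is, stratum $s$ is chosen with probability $\pi_s$, and $(g,Y)$ then has law proportional to $e^{-\|g\|^2/2}dg\,\nu_s(g,dY)$. Write $M_{gg}=\E^*gg'$, $M_{gY}=M_{Yg}'=\E^*gY'$ and $M_{YY}=\E^*YY'$. Theorem \ref{thm:master} shows that the quadratic forms used by the LMM depend on the sampling only through these moments, and on the LD only through $a$ and $\eta$.

For $r=1$, let $\tilde y$ and $\tilde g$ be the residuals of $y$ and $g$ after least squares projection on the covariates $x$ under ${\rm P}^*$. We assume that $\E^*xx'$ is nonsingular and that $\sigma^2=\E^*\tilde y^2>0$. Define
$$b=\E^*\tilde g^2-1,\qquad c^2=(\E^*\tilde y\tilde g)^2/\sigma^2 .$$
Thus $b$ is the relative change in the genetic variance caused by selection. By the Cauchy--Schwarz inequality, $b-c^2\ge-1$. Theorem \ref{thm:reml} shows that REML estimates $c^2/D(\hat\eta)$, where
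\begin{equation}\label{eq:D}
D(\eta)=1+2b\eta+b(b-c^2)\eta^2 .
\end{equation}
Theorems \ref{thm:cc} and \ref{thm:part} apply this analysis to the two examples and give consistent estimators of $h^2$. Theorem \ref{thm:test} treats association tests.

\section{Preliminaries}

The following lemmas are proved in Section \ref{sec:proofs}. The symbol $\E_z$ denotes expectation over a population genotype with $U$ fixed. The constants $C$ do not depend on $n,p,m$ or $\Sigma$.

\begin{lemma}\label{lem:poinc}
Assume (A2). Let $F$ be a smooth function of $U$ with values in a Euclidean space of any dimension. Suppose that each second partial derivative with respect to entries of a single row has norm at most $C_0(1+\|U\|_F)^{C_0}$. Then
$$\E\|F-\E F\|^2\le Cp^{-1}\E\|\nabla F\|_F^2+Cm^{-1}.$$
\end{lemma}

The second lemma is the near-linearity property mentioned in the introduction.

\begin{lemma}\label{lem:lin}
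Assume (A1) and (A2). Let $S$ be a nonrandom real matrix with $\|S\|\le1$, let $f$ be tempered on $\mathbb{R}^r\times\mathbb{R}^r$, and put $\zeta=(U'z,U'S'z)$. Let $N=(N_1,N_2)$ be centered Gaussian with covariance $\Omega\otimes I_r$, where $\Omega_{11}=1$, $\Omega_{12}=p^{-1}\tr(\Sigma S)$ and $\Omega_{22}=p^{-1}\tr(S'\Sigma S)$. Then
\begin{itemize}
\item[(i)] $\E|\E_zf(\zeta)-\E f(N)|^2\le C/m$;
\item[(ii)] $\E\|\E_z\{zf(\zeta)\}-\Sigma U\,\E\nabla_1f(N)-\Sigma SU\,\E\nabla_2f(N)\|^2\le C/m$.
\end{itemize}
\end{lemma}

The third is the resolvent approximation, in the form and with the rate that we need. Put $\tilde\Sigma={\rm diag}(\Sigma,0_{d\times d})$.

\begin{lemma}\label{lem:res}
Let the rows $\xi_i\in\mathbb{R}^{p+d}$ of an $n\times(p+d)$ matrix $\Xi$ be independent, and suppose that
\begin{equation}\label{eq:quad}
\E|\xi_i'S\xi_i-\tr(\tilde\Sigma S)|^2\le C\|S\|_F^2\quad\mbox{for all matrices }S.
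\end{equation}
For complex $\lambda$ with ${\rm Re}\,\lambda>0$, define $G=(\Xi'\Xi/p+\lambda I)^{-1}$ and
$$\bar M=\frac{\E\,\Xi'\Xi}{n},\qquad \delta=\frac{\E\,\tr(\tilde\Sigma G)}{p},\qquad\theta=\frac{\tau}{1+\delta},\qquad\bar G=(\theta\bar M+\lambda I)^{-1}.$$
Then ${\rm Re}\,\theta\ge0$ and $|\theta|\le L$. Uniformly for $\lambda$ in compact sets, $|\delta|+\|\bar M\|\le C$ and
\begin{itemize}
\item[(i)] $\E|v_1'(G-\bar G)v_2|^2\le C/p$ for nonrandom unit vectors $v_1,v_2$;
\item[(ii)] $\E|\lambda n^{-1}\tr(\Xi\Xi'/p+\lambda I)^{-1}-(1+\delta)^{-1}|^2\le C/p$;
\item[(iii)] $|\delta-p^{-1}\tr\{\Sigma(\theta\Sigma+\lambda I)^{-1}\}|\le Cp^{-1/2}$.
\end{itemize}
\end{lemma}

\section{Main theoretical results}

Assumptions (A1)--(A3) are in force throughout. Let $\bY$ be the $n\times d$ matrix with rows $Y_i'$, and put
$$\Lambda(x)=p^{-1}\tr\{x\Sigma^2(I+x\Sigma)^{-1}\}.$$

\begin{theorem}\label{thm:master}
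Uniformly for $\gamma$ in any compact subset of $(0,\infty)$, with $a=a(\gamma)$ and $\eta=\eta(\gamma)$,
\begin{align}
n^{-1}\bY'V_\gamma^{-1}\bY&=a\left[M_{YY}-\eta M_{Yg}\{(1-\eta)I_r+\eta M_{gg}\}^{-1}M_{gY}\right]+\OP(m^{-1/2}),\label{eq:master}\\
\eta&=\Lambda(\tau\gamma a)+\OP(n^{-1/2}).\label{eq:fix}
\end{align}
Both relations may be differentiated in $\gamma$, with errors of the same orders.
\end{theorem}

\begin{remark}
Let $g^\circ=g+\{(1-\eta)/\eta\}^{1/2}N$, with $N\sim N(0,I_r)$ independent of $(g,Y)$. In the population, $g^\circ$ measures $g$ with reliability $\eta$. The bracket in (\ref{eq:master}) is the residual second-moment matrix of $Y$ after regression on $g^\circ$ in the selected sample. By (\ref{eq:eta}) and (\ref{eq:fix}), the reliability is asymptotically the same for every trait and every sampling rule.
\end{remark}

From now on, $r=1$ and $c^2>0$.

\begin{theorem}\label{thm:reml}
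With probability tending to one, $\hat\gamma$, $\hat\eta$ and $1-\hat\eta$ exceed a positive constant. Moreover,
\begin{equation}\label{eq:reml}
\hat H=\min\left\{\frac{c^2}{D(\hat\eta)},\,H_{\max}\right\}+\OP(m^{-1/2}).
\end{equation}
\end{theorem}

\begin{remark}
We have $D(\eta)-1=b\eta\{2+(b-c^2)\eta\}$, which has the sign of $b$ for every LD structure. Under random sampling of the linear trait in Example \ref{ex:part}, $b=0$ and $c^2=h^2$. This gives the consistency of the heritability estimate found by Jiang {\it et al.} (2016). Assortative mating is not covered by (A3), but setting $\eta=1$ in (\ref{eq:reml}) reproduces the limit of Border {\it et al.} (2022).
\end{remark}

To express (\ref{eq:reml}) through nonrandom quantities, let $\eta_\Sigma(H,\tau)=\Lambda(x)$, where $x$ is the unique positive solution of
\begin{equation}\label{eq:x}
x\{1/H-\Lambda(x)\}=\tau .
\end{equation}
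For $\Sigma=I_p$, this is the smaller root of $H\eta^2-(1+\tau H)\eta+\tau H=0$, a familiar equation for the accuracy of genomic prediction (cf.\ Daetwyler {\it et al.} 2008).

\begin{corollary}\label{cor:det}
We have $\hat\eta=\eta_\Sigma(\hat H,\tau)+\OP(n^{-1/2})$. If $b\ge0$, the equation
$$H=\min[c^2/D\{\eta_\Sigma(H,\tau)\},H_{\max}]$$
has a unique solution $H_*$, and $\hat H=H_*+\OP(m^{-1/2})$. If $b>0$, then $H_*$ is strictly decreasing in $\tau$ wherever $H_*<H_{\max}$. Its limits as $\tau\to0$ and $\tau\to\infty$ are $\min(c^2,H_{\max})$ and $\min\{c^2/D(1),H_{\max}\}$.
\end{corollary}

The next two theorems use the statistic
$$\hat\Psi(\gamma)=1-\frac{y'P_\gamma y}{a(\gamma)\,y'P_0y}.$$

\begin{theorem}\label{thm:cc}
In Example \ref{ex:cc}, $c^2=Ah^2$ and $b=Bh^2$, with $A$ and $B$ as in (\ref{eq:AB}).
\begin{itemize}
\item[(i)] If $K<\pi\le1/2$, then $B>0$, and there is an $\varepsilon>0$ such that ${\rm P}(\hat H/A\le h^2-\varepsilon)\to1$.
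\item[(ii)] Suppose that ${\rm P}(\hat\gamma<\Gamma)\to1$. Then $\hat H/A$ is consistent for $h^2$ if and only if $\pi=K$ or $\pi=K+t/J$. For every $\pi$ and $K$,
\begin{equation}\label{eq:corr}
\frac{2\hat H}{A-2B\hat H\hat\eta+\{A^2-4AB\hat H\hat\eta(1-\hat H\hat\eta)\}^{1/2}}=h^2+\OP(m^{-1/2}).
\end{equation}
\item[(iii)] Whether or not $\hat\gamma<\Gamma$, we have $\hat\Psi/\{\eta(A-B\hat\Psi)\}=h^2+\OP(m^{-1/2})$, where $\hat\Psi$ and $\eta$ are evaluated at $\hat\gamma$ or at any fixed $\gamma>0$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (i) and Corollary \ref{cor:det} prove the downward bias, and its growth with the sample size, that Golan {\it et al.} (2014) observed. The correction (\ref{eq:corr}) needs only the reported REML estimate, $K$, $\pi$, and one trace of the relationship matrix. When $m$ is of order $p$, its error is $\OP(n^{-1/2})$.
\end{remark}

The parameters $b$ and $c^2$ can also be estimated without any knowledge of the sampling. Fix $0<\gamma_1<\gamma_2$, write $\eta_k=\eta(\gamma_k)$ and $\hat\Psi_k=\hat\Psi(\gamma_k)$, and put
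$$\hat c^2=\frac{\eta_1^{-1}-\eta_2^{-1}}{\hat\Psi_1^{-1}-\hat\Psi_2^{-1}},\qquad \hat b=\frac{\hat c^2}{\hat\Psi_1}-\frac1{\eta_1}.$$

\begin{theorem}\label{thm:part}
We have $\hat c^2=c^2+\OP(m^{-1/2})$ and $\hat b=b+\OP(m^{-1/2})$. In Example \ref{ex:part}, for every participation function $s$,
$$\hat c^2-\hat b=h^2+\OP(m^{-1/2}).$$
\end{theorem}

\begin{remark}
No sampling weights are used, nor the population mean or variance of the trait. The identity $h^2=c^2-b$ expresses the classical fact that selection on $y$ leaves the regression of $g$ on $y$ unchanged (Pearson 1903), and it relies on the normality of $e$. The point of the theorem is that $b$ and $c^2$ can be estimated although $g$ is unobserved and $p$ may exceed $n$.
\end{remark}

We turn to association testing in Example \ref{ex:cc}. Let $z_0$ be a further SNP, which is not included in $R$. In the population it is bounded, has mean $0$ and variance $1$, and is independent of $(z,e)$ and $U$. Add $\kappa n^{-1/2}z_0$ to the liability, with $\kappa$ fixed. Let $\mathbf{z}_0$ be the vector of its sampled values, and define
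$$T_\rho=\frac{\mathbf{z}_0'v_\rho}{\|v_\rho\|},\qquad v_\rho=(1-\rho)P_0y+\rho\,\frac{P_{\hat\gamma}y}{a(\hat\gamma)}.$$
Then $T_0$ is the trend statistic, and $T_1$ is asymptotically equivalent to the LMM score statistic. Put $\Psi=c^2\hat\eta/(1+b\hat\eta)$.

\begin{theorem}\label{thm:test}
Suppose that ${\rm P}(\hat\gamma<\Gamma)\to1$ when $\kappa=0$. For any $\rho=\OP(1)$ that is a function of $(Z,y)$,
$$T_\rho-\kappa A^{1/2}\frac{1-\rho\Psi B/A}{\{1-\rho(2-\rho)\Psi\}^{1/2}}\ \stackrel{\rm d}{\longrightarrow}\ N(0,1).$$
Define the efficiency relative to the trend test as the ratio of the squared noncentralities.
\begin{itemize}
\item[(i)] The LMM test has efficiency $[(1+b\hat\eta)\{1+(b-c^2)\hat\eta\}]^{-1}$. This is less than one if and only if $2B-A>B(A-B)h^2\hat\eta$.
\item[(ii)] The largest efficiency is $1+(1-B/A)^2\Psi/(1-\Psi)$. It is attained asymptotically by $\hat\rho=(A-B)/\{A-B\hat\Psi(\hat\gamma)\}$. It always exceeds one, and it exceeds the efficiency of the LMM test unless $B=0$.
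\end{itemize}
\end{theorem}

So far the genotypes have been standardized with population values. This is not essential.

\begin{proposition}\label{prop:std}
Centering the columns of $Z$ at their sample means does not affect Theorems \ref{thm:reml}--\ref{thm:test} or Corollary \ref{cor:det}. If $\Sigma$ has unit diagonal and the columns are also divided by their sample standard deviations, these results hold with all error terms replaced by $\oP(1)$.
\end{proposition}

\section{More illustrations and scope}

Table \ref{tab:2} evaluates Theorem \ref{thm:test} in the setting of Table \ref{tab:1}. For the rarest disease and $n=2p$, using the LMM test amounts to discarding a third of the sample. When $K=0.01$ and $\pi=1/2$, we have $2B-A\approx0.85$ and $B(A-B)\approx0.64$. The LMM test then loses power for every heritability, sample size and LD structure covered by the theorem. Pirinen {\it et al.} (2012) described a related loss from adjusting for known covariates.

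\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\hline
&\multicolumn{2}{c}{$\tau=0.4$}&\multicolumn{2}{c}{$\tau=2$}\\
$K$&$T_1$&$T_{\hat\rho}$&$T_1$&$T_{\hat\rho}$\\\hline
0.1&1.02&1.03&1.06&1.10\\
0.01&0.91&1.02&0.84&1.05\\
0.001&0.79&1.01&0.67&1.03\\\hline
\end{tabular}
\caption{Limiting efficiency relative to the trend test.}\label{tab:2}
\end{table}

Our results have three main limitations. The bound on $\|\Sigma\|$ excludes population stratification, and (A3) does not allow principal components of $Z$ as covariates. The effects have equal variances, so architectures that depend on LD are excluded. Finally, we give rates for the corrected heritability estimators but not their limiting distributions, and we do not claim that they are efficient.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and elementary bounds}

We say that a quantity is {\it moderate} if its norm is at most $C(1+\|U\|_F)^C$. Taking $S=vv'$ in (A1) gives $\|v'z\|_k\le C_k\|v\|$. Hence $\{\E_z|f(\zeta)|^k\}^{1/k}$ is moderate for each tempered $f$. By duality, every square-integrable function $f$ of $z$ satisfies
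\begin{equation}\label{eq:bessel}
\|\E(zf)\|\le C\|f\|_2,\qquad\|\E\{(zz'-\Sigma)f\}\|_F\le C\|f\|_2 .
\end{equation}
By Rosenthal's inequality, all moments of $\|U\|_F$ are bounded. Let $U^{(j)}$ be $U$ with row $j$ set to zero. Since $\|U\|_F\le\|U^{(j)}\|_F+\|u_j\|$, independence and (A2) give, for fixed $k\geq2$ and $l\geq0$,
\begin{equation}\label{eq:mom}
\E\{\|u_j\|^k(1+\|U\|_F)^l\}\le Cp^{-1}m^{1-k/2}.
\end{equation}

\subsection{Proofs of the lemmas}

{\it Proof of Lemma \ref{lem:poinc}.} By the Efron--Stein inequality,
$$\E\|F-\E F\|^2\le\sum_j\E\|F(U)-F(U^{(j)})\|^2 .$$
Let $\nabla_j$ denote differentiation in $u_j$. The $j$th difference equals $\nabla_jF(U^{(j)})u_j$ plus $\|u_j\|^2$ times a moderate term. By (\ref{eq:mom}), the remainders contribute $O(1/m)$ in total. By independence, the leading term has mean square $p^{-1}\E\|\nabla_jF(U^{(j)})\|_F^2$. Finally, $\nabla_jF(U^{(j)})-\nabla_jF(U)$ is $\|u_j\|$ times a moderate term. Replacing $U^{(j)}$ by $U$ therefore costs a factor $2$ and a total of $O(1/p)$. \qed

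\medskip\noindent
{\it Proof of Lemma \ref{lem:lin}.} Let $\bar f(z)$ be the expectation of $f(\zeta)$ over $U$. We first show that
\begin{equation}\label{eq:lind}
\|\bar f(z)-\E f(N)\|_2\le Cm^{-1/2}.
\end{equation}
Replace the rows of $U$ one at a time by independent $N(0,p^{-1}I_r)$ vectors. These also satisfy (A2), because $m\le p$. At step $j$, the Taylor terms of order at most two have equal expectations. Each third-order remainder is bounded by
$$C\|u_j\|^3\{|z_j|+|(S'z)_j|\}^3$$
times a polynomial in linear forms of $z$, whose coefficient vectors have norms at most $\|U\|_F$. By the inequalities of Minkowski and H\"older and by (\ref{eq:mom}), its expectation over $U$ has $L^2$ norm at most $Cp^{-1}m^{-1/2}$. The total error is thus $O(m^{-1/2})$.

After the replacement, $\zeta$ given $z$ is Gaussian with covariance $\Omega_z\otimes I_r$. The entries of $\Omega_z$ are $z'z/p$, $z'Sz/p$ and $z'SS'z/p$. Gaussian interpolation shows that changing $\Omega_z$ to $\Omega$ changes the expectation by at most $C\|\Omega_z-\Omega\|(1+\|\Omega_z\|)^C$. By (A1), this has $L^2$ norm $O(p^{-1/2})$, which proves (\ref{eq:lind}).

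{\it Part (i).} Let $f_l$ be the $l$th partial derivative of $f$. The gradient of $\E_zf(\zeta)$ with respect to column $l$ of $U$ is $\E_z(zf_l)+S'\E_z(zf_{r+l})$. It is moderate by (\ref{eq:bessel}), and so are the second partial derivatives. Lemma \ref{lem:poinc} bounds the variance by $C/m$, and (\ref{eq:lind}) controls the mean.

{\it Part (ii).} Let $F(U)$ be the vector inside the norm. Since $\E U=0$ and $\E z=0$,
$$\E F=\E[z\{\bar f(z)-\E f(N)\}].$$
This is $O(m^{-1/2})$ by (\ref{eq:bessel}) and (\ref{eq:lind}). The Jacobian of $F$ with respect to column $l$ of $U$ is
\begin{align*}
&\E_z\{(zz'-\Sigma)f_l\}+\E_z\{(zz'-\Sigma)f_{r+l}\}S\\
&\qquad+\{\E_zf_l-\E f_l(N)\}\Sigma+\{\E_zf_{r+l}-\E f_{r+l}(N)\}\Sigma S .
\end{align*}
The first line has moderate Frobenius norm by (\ref{eq:bessel}). By part (i), the second has expected squared Frobenius norm $O(p/m)$. The second partial derivatives of $F$ are moderate, again by (\ref{eq:bessel}). Lemma \ref{lem:poinc} now gives $\E\|F-\E F\|^2\le C/m$. \qed

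\medskip\noindent
{\it Proof of Lemma \ref{lem:res}.} Put $\bar M_i=\E\xi_i\xi_i'$. Condition (\ref{eq:quad}) implies that $\E|v'\xi_i|^4\le C\|v\|^4$ and $\|\bar M_i-\tilde\Sigma\|_F\le C$. Let $G_i$ be $G$ with row $i$ omitted, and put $\delta_i=\xi_i'G_i\xi_i/p$. The matrices $G$ and $G_i$ have real eigenvectors, and their eigenvalues have positive real part. Thus ${\rm Re}\,\delta_i\geq0$ and ${\rm Re}\,\delta\ge0$. The bounds on $\theta$ follow, and $G$, $G_i$, $\bar G$ have norms at most $1/{\rm Re}\,\lambda$. We use
$$G=G_i-\frac{G_i\xi_i\xi_i'G_i}{p(1+\delta_i)},\qquad G\xi_i=\frac{G_i\xi_i}{1+\delta_i}.$$
The first identity gives $\E|v_1'(G-G_i)v_2|^2\le C/p^2$. Since $G-G_i$ has rank one and bounded norm, we also have $|\tr\{\tilde\Sigma(G-G_i)\}|\le C$. The Efron--Stein inequality yields
$${\rm var}(v_1'Gv_2)\le C/p,\qquad{\rm var}\{\tr(\tilde\Sigma G)\}\le Cp .$$
Together with (\ref{eq:quad}) for $S=G_i$, these bounds show that $\E|\delta_i-\delta|^2\le C/p$. Part (ii) follows, because the $i$th diagonal entry of $\lambda(\Xi\Xi'/p+\lambda I)^{-1}$ is $(1+\delta_i)^{-1}$.

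Next, $G-\bar G=G(\theta\bar M-\Xi'\Xi/p)\bar G$, and
\begin{align*}
\E\,v_1'G\frac{\Xi'\Xi}{p}\bar Gv_2&=\frac1p\sum_i\E\frac{(v_1'G_i\xi_i)(\xi_i'\bar Gv_2)}{1+\delta_i}\\
&=\frac{\sum_i\E\,v_1'G_i\bar M_i\bar Gv_2}{p(1+\delta)}+O(p^{-1/2})
=\theta\,\E\,v_1'G\bar M\bar Gv_2+O(p^{-1/2}).
\end{align*}
The second equality uses H\"older's inequality with exponents $4,4,2$. Hence $\|\E G-\bar G\|\le Cp^{-1/2}$, and (i) follows from the variance bound. It also follows that $\delta=p^{-1}\tr(\tilde\Sigma\bar G)+O(p^{-1/2})$. Since $\|\bar G-(\theta\tilde\Sigma+\lambda I)^{-1}\|_F\le C$, we obtain (iii). \qed

\subsection{Proof of Theorem \ref{thm:master}}

Let $k_s(U)=\E_zw_s(U'z)$ be the normalizing constant of stratum $s$. By Lemma \ref{lem:lin}(i), it converges in probability to $\E w_s(N_1)>0$. Also, $\|U\|_F^2\to r$ in probability. Thus the event
$$\mathcal E=\{\|U\|_F^2\le2r,\ k_s(U)\ge\E w_s(N_1)/2\mbox{ for all }s\}$$
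has probability tending to one.

Given $U\in\mathcal E$, the sampled genotype has a density with bounded $L^2$ norm with respect to the population law, and $\E\|Y_i\|^4\le C$. By the Cauchy--Schwarz inequality and (A1), the vectors $\xi_i=(z_i',Y_i')'$ satisfy (\ref{eq:quad}). We apply Lemma \ref{lem:res} conditionally on $U$, with $\lambda=1/\gamma$. Note that $\bar M$, $\delta$ and $\theta$ depend on $U$.

{\it Step 1: reduction to second moments.} The differences in parts (i) and (ii) of Lemma \ref{lem:res} are analytic in $\lambda$. By Cauchy's formula, their mean-square bounds imply that their suprema over compact subsets of ${\rm Re}\,\lambda>0$ are $\OP(p^{-1/2})$. All error terms below are uniform in this sense.

The matrix $\Xi\Xi'/p-R$ has rank at most $d$. Hence Lemma \ref{lem:res}(ii) gives
$$a=(1+\delta)^{-1}+\OP(p^{-1/2}).$$
By (\ref{eq:eta}) and Lemma \ref{lem:res}(iii),
\begin{equation}\label{eq:eta0}
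\eta=1-\lambda\delta+\OP(p^{-1/2})=\eta_0+\OP(p^{-1/2}),\qquad\eta_0:=\Lambda(\theta/\lambda).
\end{equation}
Since $\theta/\lambda=\tau\gamma a+\OP(p^{-1/2})$, this proves (\ref{eq:fix}).

By block inversion, the lower right $d\times d$ blocks of $G$ and $\bar G$ are the inverses of $\lambda I+\tau n^{-1}\bY'V_\gamma^{-1}\bY$ and $\lambda I+\theta\Delta$, respectively, where
$$\Delta=\bar M_{YY}-\theta\bar M_{Yz}(\theta\bar M_{zz}+\lambda I)^{-1}\bar M_{zY}.$$
The matrix $\Delta$ is bounded, so the inversion is stable. Lemma \ref{lem:res}(i) therefore gives
\begin{equation}\label{eq:step1}
n^{-1}\bY'V_\gamma^{-1}\bY=a\Delta+\OP(p^{-1/2}).
\end{equation}

{\it Step 2: the effect of selection on second moments.} Apply Lemma \ref{lem:lin}(i) to the entries of $\int YY'\nu_s(g,dY)$, and part (ii) to those of $\int Y\nu_s(g,dY)$. Use the identity $\E\nabla f(N_1)=\E N_1f(N_1)$, divide by $k_s(U)$, and sum over the strata. This gives, in norm,
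\begin{equation}\label{eq:first}
\bar M_{YY}=M_{YY}+\OP(m^{-1/2}),\qquad\bar M_{zY}=\Sigma UM_{gY}+\OP(m^{-1/2}).
\end{equation}
Next apply part (ii) to $f(g,g^\dagger)=w_s(g)g^\dagger_l$, for $l\le r$. Let $e_l$ be the $l$th coordinate vector. Gaussian integration by parts gives
$$\E\nabla_1f(N)=\Omega_{12}\,\E\{(N_1N_1'-I_r)w_s(N_1)\}e_l,\qquad\E\nabla_2f(N)=\E w_s(N_1)\,e_l .$$
Define the linear maps
\begin{align*}
F_1(S)&=(\bar M_{zz}-\Sigma)SU-p^{-1}\tr(\Sigma S)\,\Sigma U(M_{gg}-I_r),\\
F_2(S)&=U'\Sigma SU-p^{-1}\tr(\Sigma S)I_r .
\end{align*}
For nonrandom $S$, we have
\begin{equation}\label{eq:second}
\E\{\|F_k(S)\|1_{\mathcal E}\}\le C\|S\|m^{-1/2},\qquad k=1,2.
\end{equation}
For $k=1$ this is what has just been shown, after summing over the strata. For $k=2$ it follows from (A2), since the variance of each entry is at most $C\|S\|^2(p^{-1}+m^{-1})$. By linearity, (\ref{eq:second}) extends to complex $S$.

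We need these bounds for $S_\theta=(\theta\Sigma+\lambda I)^{-1}\Sigma$, which depends on $U$. Take a fixed contour around $[0,L]$, so close to it that ${\rm Re}(\theta\omega+\lambda)\ge{\rm Re}\,\lambda/2$ for $\omega$ on and inside the contour. This is possible because ${\rm Re}\,\theta\ge0$ and $|\theta|\le L$. Then
$$F_k(S_\theta)=\frac1{2\pi i}\oint\frac{\omega}{\theta\omega+\lambda}F_k\{(\omega I-\Sigma)^{-1}\}\,d\omega .$$
Thus (\ref{eq:second}) gives $F_k(S_\theta)=\OP(m^{-1/2})$, uniformly in $\lambda$.

{\it Step 3: evaluation of $\Delta$.} Note that $\theta p^{-1}\tr(\Sigma S_\theta)=\eta_0$. Put $W=(1-\eta_0)I_r+\eta_0M_{gg}$. The bounds on $F_1$ and $F_2$ give
$$(\theta\bar M_{zz}+\lambda I)S_\theta U=\Sigma UW+\OP(m^{-1/2}),\qquad\theta U'\Sigma S_\theta U=\eta_0I_r+\OP(m^{-1/2}).$$
For real $\lambda$, we have $\eta_0\geq0$ and $1-\eta_0\ge\lambda/(L^2+\lambda)$. Also, $\eta_0$ is analytic and locally bounded, uniformly in $n$ and $U$. Hence $W^{-1}$ is bounded on a fixed complex neighborhood of any compact interval of positive $\lambda$. Multiply the first relation on the left by $\theta U'\Sigma(\theta\bar M_{zz}+\lambda I)^{-1}$, and use the second. On that neighborhood, we obtain
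$$\theta U'\Sigma(\theta\bar M_{zz}+\lambda I)^{-1}\Sigma U=\eta_0W^{-1}+\OP(m^{-1/2}).$$
By (\ref{eq:first}),
$$\Delta=M_{YY}-\eta_0M_{Yg}W^{-1}M_{gY}+\OP(m^{-1/2}).$$
Together with (\ref{eq:eta0}) and (\ref{eq:step1}), this proves (\ref{eq:master}) on the complex neighborhood. With probability tending to one, both sides of (\ref{eq:master}) and (\ref{eq:fix}) are analytic there. Cauchy's formula gives the statement about derivatives. \qed

\subsection{Proofs of Theorem \ref{thm:reml} and Corollary \ref{cor:det}}

Let $\gamma$ range over a compact subset of $(0,\infty)$. In this subsection a prime on a scalar function denotes its derivative. By (\ref{eq:quad}), $n^{-1}\tr R\to1$ in probability. Jensen's inequality gives $a\ge(1+\gamma n^{-1}\tr R)^{-1}$ and $(\gamma a)'=n^{-1}\tr V_\gamma^{-2}\ge a^2$. Moreover,
$$\Lambda(x)\ge\frac{x}{1+Lx},\qquad1-\Lambda(x)\ge\frac1{1+Lx},\qquad\Lambda'(x)\ge\frac1{(1+Lx)^2}.$$
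By (\ref{eq:fix}) and its derivative, $\eta$, $1-\eta$ and $\eta'$ are therefore bounded away from zero with probability tending to one.

Apply Theorem \ref{thm:master} with $Y=(x',y)'$. The form $y'P_\gamma y$ is the Schur complement of the $x$ block in $\bY'V_\gamma^{-1}\bY$. That block, divided by $n$, is uniformly nonsingular, because the noise in $g^\circ$ has variance bounded below. Regressing first on $g^\circ$ and then on $x$ gives the same residual as regressing in the opposite order. Hence
\begin{equation}\label{eq:yPy}
n^{-1}y'P_\gamma y=a\sigma^2\{1-\Psi(\eta)\}+\OP(m^{-1/2}),\qquad\Psi(\eta)=\frac{c^2\eta}{1+b\eta},
\end{equation}
and this relation may be differentiated. Both $1+b\eta$ and $1+(b-c^2)\eta$ are at least $1-\eta$. In particular, $1-\Psi$ is bounded away from zero.

Now $\cL'=-\tr(P_\gamma R)-(n-q)(\log y'P_\gamma y)'$. Since $V_\gamma^{-1}-P_\gamma$ has rank $q$, we have $n^{-1}\tr(P_\gamma R)=a(1-\eta)+O(n^{-1})$. With $H=\gamma/(1+\gamma)$, (\ref{eq:eta}) gives
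$$\frac1a=1+\gamma(1-\eta),\qquad-(\log a)'=a(1-\eta)-\gamma a\eta',\qquad\gamma a=\frac H{1-H\eta}.$$
Substituting (\ref{eq:yPy}), we find
\begin{align}
\frac{\cL'(\gamma)}n&=\eta'\left[\frac{c^2}{(1+b\eta)\{1+(b-c^2)\eta\}}-\frac H{1-H\eta}\right]+\OP(m^{-1/2})\nonumber\\
&=\frac{\eta'\,\{c^2-HD(\eta)\}}{(1+b\eta)\{1+(b-c^2)\eta\}(1-H\eta)}+\OP(m^{-1/2}).\label{eq:score}
\end{align}
The factor multiplying $c^2-HD(\eta)$ is bounded away from zero. So is $D(\eta)$, since it equals $c^2\eta+(1+b\eta)\{1+(b-c^2)\eta\}$.

We next exclude small values of $\gamma$. Choose $\gamma_0\in(0,\Gamma)$ with $\gamma_0\max_{[0,1]}D\le c^2/2$. By (\ref{eq:score}), there is a constant $c_0>0$ such that $\cL(\gamma_0)-\cL(\gamma_0/2)\ge c_0n$ with probability tending to one. Fix $0<\varepsilon<\min(\gamma_0,c_0)/2$. Again by (\ref{eq:score}), $\cL$ is strictly increasing on $[\varepsilon,\gamma_0]$ with probability tending to one. For $\gamma\le\varepsilon$, we have $y'P_\gamma y\ge y'P_\varepsilon y$ and
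$$\log\det(Q'V_\gamma Q)\ge0\ge\log\det(Q'V_\varepsilon Q)-\varepsilon\,\tr R .$$
Hence $\cL(\gamma)\le\cL(\varepsilon)+\varepsilon\,\tr R<\cL(\gamma_0)$. Thus $\hat\gamma\ge\gamma_0$ with probability tending to one. Either $\cL'(\hat\gamma)=0$, or $\hat\gamma=\Gamma$ and $\cL'(\Gamma)\ge0$. In both cases (\ref{eq:score}) gives (\ref{eq:reml}). This proves Theorem \ref{thm:reml}.

For the corollary, write the left side of (\ref{eq:x}) as
$$x(1/H-1)+p^{-1}\tr\{x\Sigma(I+x\Sigma)^{-1}\}.$$
It increases from $0$ to $\infty$, with slope at least $1/H-1$. So the solution is unique, and it increases strictly with $H$ and with $\tau$. The value $x=\tau\gamma a$ satisfies $x(1/H-\eta)=\tau$ exactly. By (\ref{eq:fix}), it solves (\ref{eq:x}) up to $\OP(n^{-1/2})$, which proves the first assertion.

If $b\ge0$, then $D'(\eta)=2b\{1+(b-c^2)\eta\}\ge0$ on $[0,1)$, with strict inequality if $b>0$. Therefore the function
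$$H\mapsto H-\min[c^2/D\{\eta_\Sigma(H,\tau)\},H_{\max}]$$
increases with slope at least one. It is negative near $0$ and nonnegative at $H_{\max}$. This gives the existence and uniqueness of $H_*$, its approximation by $\hat H$, and its monotonicity in $\tau$. The limits follow because $\eta_\Sigma$ tends to $0$ as $\tau\to0$ and to $1$ as $\tau\to\infty$. \qed

\subsection{Proofs of Theorems \ref{thm:cc} and \ref{thm:part}}

By (\ref{eq:first}) and Chebyshev's inequality, $n^{-1}y'P_0y=\sigma^2+\OP(m^{-1/2})$. Hence (\ref{eq:yPy}) gives, uniformly on compact sets,
\begin{equation}\label{eq:psi}
\hat\Psi(\gamma)=\frac{c^2\eta}{1+b\eta}+\OP(m^{-1/2}).
\end{equation}

{\it Proof of Theorem \ref{thm:cc}.} The kernels have masses $\Phi\{\pm(hg-t)/(1-h^2)^{1/2}\}$, so (A3) holds. Under ${\rm P}^*$, the liability has mean $J(1-K)$ in cases and $-JK$ in controls. In each group its second moment is $1$ plus $t$ times its mean. Therefore
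$$\E^*\ell=\mu,\qquad{\rm var}^*(\ell)=1+B,\qquad{\rm cov}^*(\ell,y)=\pi(1-\pi)J .$$
Selection depends only on $\ell$, so $g\mid\ell\sim N(h\ell,1-h^2)$ under ${\rm P}^*$. It follows that $b=Bh^2$ and $c^2=Ah^2$.

The average within-group variance of $\ell$ is $1+B-A$. A standard normal variable truncated to a half-line has variance in $(0,1)$. Thus
\begin{equation}\label{eq:ABineq}
-1<B-A<0,\qquad\mbox{and consequently}\qquad B(B-A)<1 .
\end{equation}

{\it Part (i).} Here $t>0$ and $\mu>0$. To prove $B>0$, it suffices to show that $J(1/2-K)<t$. This is equivalent to
$$\Phi(t)\{1-tK/\varphi(t)\}<1/2 .$$
The inequality $K/\varphi(t)\ge\{(t^2+4)^{1/2}-t\}/2$ of Birnbaum (1942) gives
$$1-\frac{tK}{\varphi(t)}\le\left\{\frac{(t^2+4)^{1/2}+t}{2}\right\}^{-2}\le\frac1{1+t}.$$
Since $\Phi(t)<(1+t)/2$, the claim follows. Now $D(\hat\eta)\geq1+b\hat\eta$, and Theorem \ref{thm:reml} gives (i).

{\it Part (ii).} We have $\hat H=H^\circ+\OP(m^{-1/2})$, where $H^\circ=Ah^2/D(\hat\eta)$. Since $|D(\hat\eta)-1|\ge|b|\hat\eta$, consistency holds exactly when $B=0$, that is, when $\mu=0$ or $\mu=t$.

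Put $\chi=B(B-A)h^4\hat\eta^2$, which is less than one by (\ref{eq:ABineq}). The definition of $H^\circ$ gives
$$A-2BH^\circ\hat\eta=\frac{H^\circ(1+\chi)}{h^2},\qquad A^2-4ABH^\circ\hat\eta(1-H^\circ\hat\eta)=\left\{\frac{H^\circ(1-\chi)}{h^2}\right\}^2 .$$
So the left side of (\ref{eq:corr}) equals $h^2$ when $\hat H$ is replaced by $H^\circ$. Its denominator and the expression under the root are bounded away from zero there. This proves (\ref{eq:corr}).

{\it Part (iii).} Solve (\ref{eq:psi}) for $h^2$, noting that $A-B\Psi(\eta)=A/(1+b\eta)$ is bounded away from zero. \qed

\medskip\noindent
{\it Proof of Theorem \ref{thm:part}.} By (\ref{eq:psi}), $\hat\Psi_k^{-1}=(\eta_k^{-1}+b)/c^2+\OP(m^{-1/2})$. The difference $\eta_2-\eta_1$ is bounded away from zero, because $\eta'$ is. Solving these two linear equations proves the first assertion.

In Example \ref{ex:part}, derivatives in $g$ fall on the normal density of $y$ given $(x,g)$. Hence (A3) holds for every measurable $s$ with values in $[0,1]$. Selection depends only on $(x,y)$, so under ${\rm P}^*$ we have
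$$g=h(y-x'\beta)/\sigma_0+(1-h^2)^{1/2}N,$$
with $N$ standard normal and independent of $(x,y)$. Thus $\tilde g=h\tilde y/\sigma_0+(1-h^2)^{1/2}N$. It follows that $c^2=h^2\sigma^2/\sigma_0^2>0$ and $1+b=c^2+1-h^2$. \qed

\subsection{Proof of Theorem \ref{thm:test}}

Put $\sigma_e=(1-h^2)^{1/2}$, $p_1(u)=\Phi\{(u-t)/\sigma_e\}$ and $p_0=1-p_1$. Let $\psi$ be the derivative of $\log p_y$ at $hg$, so that $\psi=\E^*(e\mid g,y)/\sigma_e$. Let $\boldsymbol\psi$ be the vector of its sampled values. We work under $\kappa=0$ until the last step. Then the $z_{0i}$ are i.i.d.\ and independent of $(U,Z,y)$.

{\it Step 1: inner products.} Given $\ell$, the pair $(g,e)$ has mean $(h,\sigma_e)\ell$ and covariance $I_2-(h,\sigma_e)'(h,\sigma_e)$. With $\sigma^2=\pi(1-\pi)$, it follows that
$${\rm cov}^*(\psi,y)=\sigma A^{1/2},\qquad{\rm cov}^*(g,y)=h\sigma A^{1/2},\qquad{\rm cov}^*(\psi,g)=hB .$$
The function $\psi$ is tempered in $g$, so Theorem \ref{thm:master} applies to $Y=(1,y,\psi)'$. Eliminating the intercept as in (\ref{eq:yPy}), we obtain
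$$\frac{\boldsymbol\psi'v_1}{n}=\sigma A^{1/2}\left(1-\frac{Bh^2\hat\eta}{1+b\hat\eta}\right)+\oP(1)=\sigma A^{1/2}(1-\Psi B/A)+\oP(1).$$
Also, $n^{-1}\boldsymbol\psi'v_0=\sigma A^{1/2}+\oP(1)$ and $n^{-1}\|v_0\|^2=\sigma^2+\oP(1)$.

The equation $\cL'(\hat\gamma)=0$ is equivalent to
$$y'P_{\hat\gamma}^2y=\tr(P_{\hat\gamma})\,y'P_{\hat\gamma}y/(n-q).$$
By (\ref{eq:yPy}), both $n^{-1}\|v_1\|^2$ and $n^{-1}v_0'v_1$ are therefore $\sigma^2(1-\Psi)+\oP(1)$. Combining these relations gives
\begin{equation}\label{eq:ncp}
\frac{\boldsymbol\psi'v_\rho}{n^{1/2}\|v_\rho\|}=A^{1/2}\frac{1-\rho\Psi B/A}{\{1-\rho(2-\rho)\Psi\}^{1/2}}+\oP(1).
\end{equation}
The LMM score statistic is $\mathbf{z}_0'P_{\hat\gamma}y/(\hat\sigma_\epsilon^2\,\mathbf{z}_0'P_{\hat\gamma}\mathbf{z}_0)^{1/2}$, where $\hat\sigma_\epsilon^2=y'P_{\hat\gamma}^2y/\tr P_{\hat\gamma}$. It is equivalent to $T_1$, because $\mathbf{z}_0'P_{\hat\gamma}\mathbf{z}_0/\tr P_{\hat\gamma}\to1$ in probability.

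{\it Step 2: no individual dominates.} Fix $\gamma>0$. By the leave-one-out formula for ridge regression,
$$|(V_\gamma^{-1}y)_i|\le|y_i-z_i'\hat u_{(i)}|,\qquad\hat u_{(i)}=(Z_{(i)}'Z_{(i)}+\gamma^{-1}pI)^{-1}Z_{(i)}'y_{(i)},$$
where the subscript $(i)$ omits individual $i$. We have $\|\hat u_{(i)}\|\le C$, and $\hat u_{(i)}$ is independent of $z_i$ given $U$. Hence the entries of $V_\gamma^{-1}y$ have bounded fourth moments on $\mathcal E$. The same holds with $y$ replaced by the vector of ones. It follows that $\max_i|(P_\gamma y)_i|=\oP(n^{1/2})$.

Since $\|\partial P_\gamma/\partial\gamma\|\le1/\gamma$, a finite-net argument makes this bound uniform on compact sets. So the largest entry of $v_\rho$ is $\oP(\|v_\rho\|)$ in absolute value. Bounded fourth moments also give $\max_i|\psi_i|=\oP(n^{1/2})$.

{\it Step 3: local alternatives.} Given $U$, the likelihood ratio of individual $i$ is
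$$p_{y_i}(hg_i+\kappa n^{-1/2}z_{0i})/p_{y_i}(hg_i),$$
divided by its null expectation. Let $\ddot p_y$ denote the second derivative. Since $\E z_0=0$, that expectation is $1+\kappa^2\E(\ddot p_y/p_y)/(2n)+O(n^{-3/2})$, the mean being taken in the stratum of $i$. The second derivative of $\log p_y$ is $\ddot p_y/p_y-\psi^2$, and its second and third derivatives are bounded. By Taylor expansion, the law of large numbers and Lemma \ref{lem:lin}(i), the log-likelihood ratio of the sample is
$$\kappa n^{-1/2}\mathbf{z}_0'\boldsymbol\psi-\tfrac12\kappa^2\E^*\psi^2+\oP(1).$$
By Step 2 and Lindeberg's theorem, conditionally on $(U,Z,y)$, the pair $(T_\rho,n^{-1/2}\mathbf{z}_0'\boldsymbol\psi)$ is asymptotically normal. Its variances are $1$ and $\E^*\psi^2$, and its covariance is (\ref{eq:ncp}). The alternatives are therefore contiguous. Apply Le Cam's third lemma along subsequences on which (\ref{eq:ncp}) converges in distribution. This proves the asserted limit.

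Part (i) follows by setting $\rho=1$ and using $1-\Psi B/A=(1+b\hat\eta)^{-1}$. For (ii), put $k=B/A$, which is less than one by (\ref{eq:ABineq}). Then
$$1-\rho\Psi k=(1-\rho)\Psi\cdot k+(1-\Psi)\cdot\frac{1-\Psi k}{1-\Psi},\qquad1-\rho(2-\rho)\Psi=(1-\rho)^2\Psi+(1-\Psi).$$
By the Cauchy--Schwarz inequality, the efficiency is at most
$$\Psi k^2+\frac{(1-\Psi k)^2}{1-\Psi}=1+\frac{(1-k)^2\Psi}{1-\Psi}.$$
Equality holds only at $\rho=(1-k)/(1-\Psi k)$. This value is never $0$, and it is $1$ only if $B=0$. By (\ref{eq:psi}), it differs from $\hat\rho$ by $\oP(1)$. \qed

\subsection{Proof of Proposition \ref{prop:std}}

Centering leaves $Q'Z$ unchanged, and hence also $P_\gamma$ and $\cL$. It changes $R$ by a matrix of rank at most two. So it changes $a$ and $\eta$ by $\OP(1/n)$.

For scaling, fix a stratum and put $F_j(U)=\E_z\{(z_j^2-1)w_s(U'z)\}$. By (\ref{eq:bessel}), the vector $(F_j)_{j\le p}$ and each of its first and second partial derivatives are moderate. So is each gradient $\nabla F_j$. Lemma \ref{lem:poinc}, applied to the vector $(F_j^2)_{j\le p}$, gives
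$$\E\sum_j(F_j^2-\E F_j^2)^2\le C/m .$$
Lemma \ref{lem:poinc} for $F_j$ itself, together with (\ref{eq:lind}), gives $\E F_j^2\le C/m$ uniformly in $j$. Thus $\max_j|F_j|=\oP(1)$. The same argument applies with $z_j$ in place of $z_j^2-1$.

Given $U\in\mathcal E$, the sample means of $z_{ij}$ and $z_{ij}^2$ are within $\oP(1)$ of their expectations, uniformly in $j$, by a fourth-moment bound and a union bound. Hence all sample variances are $1+\oP(1)$, uniformly in $j$. The rescaled relationship matrix therefore lies between $(1-\varepsilon_n)R$ and $(1+\varepsilon_n)R$, with $\varepsilon_n=\oP(1)$. It follows that $V_\gamma^{-1}$, $P_\gamma$ and the derivative
$$\partial V_\gamma^{-1}/\partial\gamma=(V_\gamma^{-2}-V_\gamma^{-1})/\gamma$$
change by $\oP(1)$ in operator norm, uniformly on compact sets. All the preceding arguments then apply with $\oP(1)$ errors. \qed

\section*{References}
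{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Adamczak, R. (2015). A note on the Hanson--Wright inequality for random vectors with dependencies. {\it Electron. Commun. Probab.} 20.
\item Bai, Z. and Zhou, W. (2008). Large sample covariance matrices without independence structures in columns. {\it Statist. Sinica} 18.
\item Birnbaum, Z. W. (1942). An inequality for Mill's ratio. {\it Ann. Math. Statist.} 13.
\item Bonnet, A. (2018). Heritability estimation in case-control studies. {\it Electron. J. Stat.} 12; arXiv:1611.02910.
\item Bonnet, A., Gassiat, E. and L\'evy-Leduc, C. (2015). Heritability estimation in high dimensional sparse linear mixed models. {\it Electron. J. Stat.} 9.
\item Border, R. {\it et al.} (2022). Assortative mating biases marker-based heritability estimators. {\it Nat. Commun.} 13.
\item Daetwyler, H. D., Villanueva, B. and Woolliams, J. A. (2008). Accuracy of predicting the genetic risk of disease using a genome-wide approach. {\it PLoS ONE} 3.
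\item Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. {\it Ann. Statist.} 12.
\item Dicker, L. H. and Erdogdu, M. A. (2016). Maximum likelihood for variance estimation in high-dimensional linear models. {\it AISTATS}.
\item Golan, D., Lander, E. S. and Rosset, S. (2014). Measuring missing heritability: inferring the contribution of common variants. {\it Proc. Natl. Acad. Sci. USA} 111.
\item Hall, P. and Li, K.-C. (1993). On almost linearity of low dimensional projections from high dimensional data. {\it Ann. Statist.} 21.
\item Hayeck, T. J. {\it et al.} (2015). Mixed model with correction for case-control ascertainment increases association power. {\it Am. J. Hum. Genet.} 96.
\item Jiang, J., Li, C., Paul, D., Yang, C. and Zhao, H. (2016). On high-dimensional misspecified mixed model analysis in genome-wide association study. {\it Ann. Statist.} 44; arXiv:1404.2355.
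\item Lee, S. H., Wray, N. R., Goddard, M. E. and Visscher, P. M. (2011). Estimating missing heritability for disease from genome-wide association studies. {\it Am. J. Hum. Genet.} 88.
\item Leeb, H. (2013). On the conditional distributions of low-dimensional projections from high-dimensional data. {\it Ann. Statist.} 41.
\item Louart, C. and Couillet, R. (2018). Concentration of measure and large random matrices with an application to sample covariance matrices. arXiv preprint.
\item Pearson, K. (1903). On the influence of natural selection on the variability and correlation of organs. {\it Philos. Trans. Roy. Soc. A} 200.
\item Pirinen, M., Donnelly, P. and Spencer, C. C. A. (2012).Including known covariates can reduce power to detect genetic effects in case-control studies. {\it Nat. Genet.} 44.
\item Rubio, F. and Mestre, X. (2011). Spectral convergence for a general class of random matrices. {\it Statist. Probab. Lett.} 81.
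\item Samson, P.-M. (2000). Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. {\it Ann. Probab.} 28.
\item Schoeler, T. {\it et al.} (2023). Participation bias in the UK Biobank distorts genetic associations and downstream analyses. {\it Nat. Hum. Behav.} 7.
\item Weissbrod, O., Lippert, C., Geiger, D. and Heckerman, D. (2015). Accurate liability estimation improves power in ascertained case-control studies. {\it Nat. Methods} 12.
\item Weissbrod, O., Kaufman, S., Golan, D. and Rosset, S. (2019). Maximum likelihood for Gaussian process classification and generalized linear mixed models under case-control sampling. {\it J. Mach. Learn. Res.} 20.
\item Yang, J. {\it et al.} (2010). Common SNPs explain a large proportion of the heritability for human height. {\it Nat. Genet.} 42.
\item Yang, J., Zaitlen, N. A., Goddard, M. E., Visscher, P. M. and Price, A. L. (2014). Advantages and pitfalls in the application of mixed-model association methods. {\it Nat. Genet.} 46.
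\end{list}}

\end{document}
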